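\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\wfs}{\mathrm{wfs}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{The Limits of Persistence-Guided Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Persistent homology recovers the Betti numbers of a hidden shape from a noisy sample or density as soon as the noise is small compared with the weak feature size. For hidden graphs, persistence-guided Morse cancellation goes further and outputs a complex of the correct homotopy type. Attali and Lieutier asked whether general shapes can be reconstructed in polynomial time under the same weak hypothesis. We show that reconstruction up to homotopy equivalence is impossible within any computable time bound, because every correct output may be too large. Specifically, in the unit ball of one fixed Euclidean space there are shapes of weak feature size at least $1/n$ for which the size of the smallest homotopy equivalent simplicial complex is not bounded by any computable function of $n$. A sample of size polynomial in $n$ nevertheless determines their homotopy type.
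\end{abstract}

\section{Introduction}

A basic goal of geometric data analysis is to turn noisy measurements of a hidden object into a simplicial complex with the same topology. The measurements are typically a point sample or a density on a grid. A union of balls around the points, or a superlevel set of the density, may have spurious holes at every threshold. Persistent homology tells such holes from the true ones, and so it is natural to use persistence to remove them.

This strategy works well in low dimensions. On a surface, all pairs of small persistence can be cancelled \cite{BLW}. For hidden graphs, Dey, Wang and Wang \cite{DWW} proved that persistence-guided discrete Morse cancellation returns a homotopy equivalent graph in every ambient dimension, under a noise model with a jump in density. Their algorithm only needs to cancel vertex-edge pairs. As they point out, cancellation of higher-dimensional pairs can be obstructed.

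For general shapes there is a long-standing gap. If the shape has positive reach \cite{NSW} or positive $\mu$-reach \cite{CCL} and the sample is dense at that scale, a union of balls has the right homotopy type. Much less is needed to \emph{infer} the topology. A sample that is dense relative to the \emph{weak feature size} determines the homotopy type, and persistence extracts the Betti numbers from it in polynomial time in each fixed dimension \cite{CL,CEH,CO}. These results do not produce a space with that homotopy type.

Attali and Lieutier \cite{AL} asked whether a polynomial-time reconstruction algorithm exists under the weak condition. Under a slightly stronger one, they gave an algorithm with no bound on its running time whose output has the correct Betti numbers. They also showed that a simplification problem at its core is NP-complete, and this remains true in $\R^3$ \cite{ABDGL}. These hardness results concern arbitrary pairs of complexes, which need not come from a well-sampled shape, and they do not exclude a different algorithm.

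\subparagraph*{Contributions and organization.}
We answer the question in the negative for reconstruction up to homotopy equivalence. Section~\ref{sec:model} describes the noise model. Section~\ref{sec:main} states the main theorem: in some fixed dimension, the number of simplices needed to represent a shape has no computable bound in terms of its diameter and weak feature size. The theorem uses no complexity assumption and allows abstract output complexes. Hence no cancellation rule, and no other method with a computable time bound, extends the guarantee from graphs to all shapes. The dimension is large and we do not estimate it. We make no claim about $\R^3$, or about outputs that are only required to have the correct Betti numbers.

Section~\ref{sec:algebra} encodes an unsolvable word problem in Wall's finiteness obstruction \cite{Wall}, in such a way that a finite complex of a prescribed homotopy type is a checkable certificate. Sections~\ref{sec:density} and~\ref{sec:distance} realize these homotopy types by shapes whose weak feature size does not depend on the size of the certificate.

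Several ingredients have known sources. Deriving non-computable geometric bounds from undecidability follows Nabutovsky \cite{Nab}, and our group is a variant of those in \cite{BMV}. Hiding a finiteness obstruction by means of a circle goes back to Mather \cite{Mather}; Ferry \cite{Ferry80} realized such obstructions by compacta, and Qin, Su and Wang \cite{QSW} by self-covering manifolds. The analytic steps adapt the semiconjugacy of Franks \cite{Franks} and the examples of Whitney \cite{Whitney} and Ferry \cite{Ferry76} in which a whole interval consists of critical values.

\section{Preliminaries}\label{sec:prelim}

\subsection{Distance functions}

For a compact $X\subset\R^D$, let $d_X$ be the distance to $X$ and let $X^r=\{d_X\le r\}$. A point outside $X$ is \emph{critical} if it lies in the convex hull of its nearest points in $X$. The \emph{weak feature size} $\wfs(X)$ is the infimum of $d_X$ over the critical points. The isotopy lemma \cite{Grove} states that if $a>0$ and $[a,b]$ contains no critical value, then $d_X$ is a trivial bundle over $[a,b]$.

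The \emph{reach} of $X$ is the supremum of the $r$ such that all points of $X^r$ have a unique nearest point in $X$. A lower bound on the reach is nearly preserved by a diffeomorphism whose differential is uniformly close to the identity and whose second derivatives are uniformly small \cite[Theorem 4.19]{Federer}.

\subsection{Projective modules}

We use \cite{Weibel} as a reference. The Grothendieck group of finitely generated projective $R$-modules is $K_0(R)$. A module with a finite resolution by such modules has a class in $K_0(R)$, and these classes are additive in exact sequences. For commutative $R$, the determinant maps $K_0(R)$ to the group $\Pic(R)$ of invertible modules.

If $S$ is a commutative ring without additive torsion, its group ring over $\Z/2$ is $S[\Z/2]=\{(a,b)\in S^2: a\equiv b \bmod 2\}$. Milnor patching gives a natural exact sequence
\begin{equation}\label{eq:MV}
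S^\times\times S^\times\to (S/2)^\times\to\Pic(S[\Z/2])\to\Pic(S)\times\Pic(S),
\end{equation}
in which a unit $x$ of $S/2$ is sent to the module $\{(a,b): xa\equiv b \bmod 2\}$.

Kernels, intersections, annihilators and membership are computable for finitely generated modules over a finitely generated commutative ring \cite{BCM}.

\subsection{$h$-cobordisms}

A smooth $h$-cobordism on a compact connected manifold $M$ of dimension at least five, trivialized over $\partial M$, has a torsion in the Whitehead group $\mathrm{Wh}(\pi_1M)$. If it has handles of only two consecutive indices, the torsion is, up to sign, the class of their incidence matrix. Two such $h$-cobordisms with equal torsion are diffeomorphic relative to $M$ and the trivializations. In particular, one with zero torsion is a product \cite{Milnor}.

\section{Noise model}\label{sec:model}

By a \emph{shape} we mean a compact $X\subset\R^D$ with $\wfs(X)>0$ that is homotopy equivalent to a finite complex and is a deformation retract of $X^r$ for all $r<\wfs(X)$.

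\begin{definition}
A \emph{$\nu$-sample} of $X$ is a finite set within Hausdorff distance $\nu\cdot\wfs(X)$ of $X$. A \emph{$\nu$-density} of $X$ is a PL function $\rho$ on a triangulated cube $K\supset X$ for which there is a continuous $\rho_0:|K|\to[0,1]$ such that
\begin{itemize}
\item[(i)] each set $\{\rho_0\ge a\}$ with $0<a\le1$ deformation retracts to $X$, and
\item[(ii)] $|\rho-\rho_0|\le\nu$.
\end{itemize}
\end{definition}

The density model replaces the jump assumed in \cite{DWW} by a gradual decay, so thresholding need not work. Persistence still works when $\nu<1/4$. The finite bars of $-\rho_0$ have length $1$, so by stability \cite{CEH} the bars of $-\rho$ longer than $2\nu$ count the Betti numbers of $X$.

Graphs can also still be reconstructed. If $X$ is a connected graph with $g\ge1$ independent loops, the algorithm of \cite{DWW} with threshold $2\nu$ builds a spanning tree and returns a subtree together with $g$ further edges. This graph is homotopy equivalent to $X$.

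\section{The lower bound}\label{sec:main}

\begin{theorem}\label{thm:main}
There is an integer $D$ with the following property. For every computable function $\tau$ there are an integer $n$ and a shape $X$ in the unit ball of $\R^D$ such that $\wfs(X)\ge 1/n$ and every simplicial complex homotopy equivalent to $X$ has more than $\tau(n)$ simplices.
\end{theorem}

\begin{corollary}\label{cor:main}
Fix any $\nu>0$. No algorithm whose running time is bounded by a computable function of its input length maps every $\nu$-sample of every shape in $\R^D$ to a complex homotopy equivalent to that shape. The same holds for $\nu$-densities. Moreover, there is a $\nu$-density for which no subcomplex of $K$ has the correct homotopy type.
\end{corollary}

\begin{proof}
Let $X$ lie in the unit ball with $\wfs(X)\ge1/n$. Take a rational grid on $[-3,3]^D$ with $O(n^D)$ cells, each of diameter at most $\nu/2n$. The grid points within $\nu/n$ of $X$ form a $\nu$-sample. Rounding $\rho_0=\max(0,1-nd_X)$ at the grid points and interpolating gives a $\nu$-density. Both inputs have length polynomial in $n$. A computable time bound, or a correct subcomplex for every such input, would contradict Theorem~\ref{thm:main}.
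\end{proof}

The theorem follows from Propositions~\ref{prop:test} and~\ref{prop:shape} below. To state them we fix a group.

\subparagraph*{The group $G$.}
Let $\Sigma\subset SL_2(\Z)$ be a free subgroup of rank two. Let $N\lhd\Sigma$ be the normal closure of finitely many elements, chosen so that $\Sigma/N$ has unsolvable word problem \cite[Chapter IV]{LS}. Mihailova's group $\{(a,b)\in\Sigma^2: ab^{-1}\in N\}$ is finitely generated, by the diagonal and the pairs (relator, $1$). Choose a principal congruence subgroup $F\subset SL_2(\Z)$ that is free of rank large enough to map onto it, and write this map as $g\mapsto(a_g,b_g)$. Let $F$ act on
\[
\Lambda=\Z\oplus\Z^2\oplus M_2(\Z)\qquad\text{by}\qquad g(k,x,m)=(k,\;gx,\;a_gmb_g^{-1}),
\]
and trivially on $V=(\Z/2)^2$. Put $G=(V\times\Lambda)\rtimes F$.

From now on $\Lambda$ is written multiplicatively. Let $z$ generate the first summand; it is central in $G$. Let $x_1,x_2$ be the standard basis of the second summand and let $u$ be the identity matrix in the third. We regard each $v\in\Sigma$ as an element of the third summand, and write $|v|$ for the largest absolute value of its entries. The orbit $Fu$ is exactly $N$. Define
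\[
p_v=1+2u+2v+4x_1+4x_2\in\Z[\Lambda].
\]
We work over the rings
\[
O=\Z[\Lambda][(1-z)^{-1}],\qquad R=O[V],\qquad \A=\Z G[(1-z)^{-1}]=R\rtimes F.
\]
An $O$-module is an $R$-module with $V$ acting trivially. We write $\Ind$ for the exact functor $\A\otimes_R-$.

\begin{definition}
A connected space $X$ has \emph{type $(v,j)$} if there is an isomorphism $\pi_1X\cong G$ under which the localized homology $H_i(\widetilde X)[(1-z)^{-1}]$ of the universal cover is $\Ind(O/p_v)$ for $i=j$ and zero otherwise.
\end{definition}

\begin{proposition}\label{prop:test}
There is an algorithm that takes $v\in\Sigma$ and a finite simplicial complex $Z$, always halts, accepts if $Z$ has type $(v,4)$, and accepts only if $v\in N$.
\end{proposition}

\begin{proposition}\label{prop:shape}
There are integers $D$ and $C$ such that for every $v\in N$ the unit ball of $\R^D$ contains a shape $X_v$ of type $(v,4)$ with $\wfs(X_v)\ge 1/(C|v|)$.
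\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the conclusion fails for a computable $\tau$. Given $v\in\Sigma$, run the algorithm of Proposition~\ref{prop:test} on the finitely many complexes with at most $\tau(C|v|)$ simplices. If $v\in N$, one of them is homotopy equivalent to $X_v$ and is accepted. If $v\notin N$, none is accepted. This solves the word problem of $\Sigma/N$, a contradiction.
\end{proof}

\section{Complexes as certificates}\label{sec:algebra}

Call an element of a group ring, or of $O$, \emph{odd} if it is congruent to $1$ modulo $2$. The ring $O$ is a regular unique factorization domain with units $\pm\lambda(1-z)^k$, where $\lambda\in\Lambda$ and $k\in\Z$. Its only odd units are $\pm1$.

The element $p_v$ is odd. It is prime in $\Z[\Lambda]$ and in $O$, being linear in $x_1$ with coprime coefficients. The ideal $(gp_v)$ determines $g\in F$ effectively: its odd generators are $\pm gp_v$, their monomials display $\{gx_1,gx_2\}$, and $\det g=1$. In particular the primes $(gp_v)$ are distinct.

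\subsection{The finiteness obstruction}

For odd $q\in\Z[\Lambda]$, let $M(q)=\Z[\Lambda]/(q)$, and let $I_q$ be the kernel of $\Z[V\times\Lambda]\to M(q)$. At a prime containing $2$ it is the unit ideal. After $2$ is inverted, the ring splits into four factors and $I_q$ is generated by $(q,1,1,1)$. So $I_q$ is invertible and $M(q)$ has a class in $K_0$. These are versions of Swan's modules \cite{Swan}.

\begin{lemma}\label{lem:vanish}
If $v\in N$, the class $[M(p_v)]$ maps to zero in $K_0(\Z G)$.
\end{lemma}

\begin{proof}
We have $[M(qq')]=[M(q)]+[M(q')]$. Let $\sigma$ be the sum of the elements of $V$, so that $\sigma^2=4\sigma$. If $q=1+4a$, the two local descriptions above show that $I_q$ is free on $1+\sigma a$, so $[M(q)]=0$. Apply this to $(1+2u)^2$ and to $p_v(1+2u)(1+2v)$. It gives
\[
[M(p_v)]=[M(1+2u)]-[M(1+2v)].
\]
If $v\in Fu$, the two modules on the right induce isomorphic $\Z G$-modules.
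\end{proof}

For the converse we need an invariant. The ring $O/2$ is free over $\Bbbk=\mathbb F_2[z^{\pm1},(1-z)^{-1}]$, with the elements of $\Z^2\oplus M_2(\Z)$ as a basis. Let $\ell_0:O/2\to\Bbbk$ add up the coefficients of the elements of $Fu$. This map is $F$-invariant and $\ell_0(1)=0$. Moreover,
\begin{equation}\label{eq:orbit}
\ell_0(u+v)=0\iff v\in N.
\end{equation}

\begin{lemma}\label{lem:ell}
There is an $F$-invariant homomorphism $\ell:K_0(R)\to\Bbbk$ with $\ell[R]=0$ such that
\begin{itemize}
\item[(i)] $\ell[O/(1+2a)]=\ell_0(a)$ for $a\in O$, and
\item[(ii)] $\ell[O/\mathfrak p]=0$ for each prime $\mathfrak p$ of height at least two that contains an odd element.
\end{itemize}
\end{lemma}

\begin{proof}
A finitely generated module killed by an odd element is supported where $2$ is invertible. There $R$ is regular, so the module has a class in $K_0(R)$.

Let $S=O[\Z/2]$, with generator $\sigma_1$ of $\Z/2$. Every unit of $O/2$ lifts to a unit of $O$, and $\Pic(O)=0$. So \eqref{eq:MV} gives $\Pic(S)=0$. Also $S^\times=\{(a,\pm a):a\in O^\times\}=O^\times\cdot\{1,\sigma_1\}$. With $\epsilon=1+\sigma_1$ we have $S/2=(O/2)[\epsilon]/(\epsilon^2)$. Applying \eqref{eq:MV} to $R=S[\Z/2]$ gives $F$-equivariant isomorphisms
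\[
\Pic(R)\cong\bigl(1+\epsilon\,(O/2)\bigr)/\{1,1+\epsilon\}\cong(O/2)/\mathbb F_2 .
\]
Let $\ell$ be the determinant followed by $\ell_0$.

The kernel of $S\to O/(1+2a)$ is generated by $1+\epsilon a$, as one checks locally. Hence the kernel of $R\to O/(1+2a)$ is the module patched by the unit $1+\epsilon a$, which proves (i). In (ii), the determinant is trivialized off the support of the module. The support has codimension at least two and lies in the regular locus, so the trivialization extends across it.
\end{proof}

\begin{lemma}\label{lem:index}
The homomorphism $\ell$ vanishes on the kernel of $\Ind:K_0(R)\to K_0(\A)$.
\end{lemma}

\begin{proof}
We use the half-tree index of Pimsner and Voiculescu \cite{PV}. An element of the kernel is a difference $[P]-[P']$ with an isomorphism $U:\Ind P\to\Ind P'$. Over $R$ we have $\Ind P=\bigoplus_{g\in F}gP$, and similarly for $P'$. The block matrices of $U$ and $U^{-1}$ are supported within bounded distance of the diagonal in the Cayley tree of $F$.

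Let $T\subset F$ have finite boundary in the tree. The $T\times T$ submatrix of $U$ is invertible modulo matrices with finitely many nonzero blocks. As a two-term complex it is therefore finitely dominated, and has an Euler class $i(T)\in K_0(R)$ \cite{Ranicki}. Changing finitely many blocks does not change this class, since the old and new complexes share a subcomplex with the same finitely generated quotient. Thus $i$ is additive on disjoint unions. It also satisfies $i(gT)=g\,i(T)$, $i(F)=0$ and $i(\{1\})=[P]-[P']$.

Let $T_s$ be the set of reduced words beginning with the letter $s$. The group $F$ is the disjoint union of $\{1\}$ and all the $T_s$. For each $s$ it is also the disjoint union of $T_s$ and $sT_{s^{-1}}$. Hence $[P]-[P']=\sum_s(s-1)\,i(T_{s^{-1}})$, summed over a basis of $F$. The invariant map $\ell$ kills this sum.
\end{proof}

\subsection{The verification algorithm}

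We need two algorithmic lemmas, which are proved in Appendices~\ref{app:linear} and~\ref{app:iso}. For a free module $\A^b$, let $\A^b(j)$ be the finitely generated $R$-submodule of elements supported on words of $F$ of length at most $j$.

\begin{lemma}\label{lem:linear}
Given a map of left modules $\partial:\A^a\to\A^b$ and an integer $j$, one can compute finitely many $\A$-generators of $\ker\partial$ and finitely many $R$-generators of $\operatorname{im}\partial\cap\A^b(j)$. The same holds with $(\Z F,\Z)$ in place of $(\A,R)$.
\end{lemma}

Consequently one can compute finite presentations of the homology modules of a finite free complex, decide whether they vanish, and compute all $R$-linear relations among finitely many of their elements.

\begin{lemma}\label{lem:iso}
There is an algorithm that takes a finite presentation of a group $\Gamma$, always halts, and outputs a finite list of homomorphisms $\Gamma\to G$. For every isomorphism $\iota:\Gamma\to G$, the list contains a map obtained from $\iota$ by composing with an inner automorphism and an automorphism that fixes $V\times\Lambda$ pointwise.
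\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
Reject if $Z$ is disconnected. For each homomorphism $\pi_1Z\to G$ listed by Lemma~\ref{lem:iso}, form the finite free complex $C_*(Z;\A)$ and compute a presentation of its fourth homology $\HH$, with generators $y_i$. Choose $j$ so that the relations involve only words of length at most $j$. Let $A\subset\HH$ be the $R$-span of the $gy_i$ with $g$ of length at most $j$. For $s$ in a basis of $F$, put $A_s=A\cap s^{-1}A$. These $R$-modules are computable by Lemma~\ref{lem:linear}.

They give a Mayer--Vietoris presentation in the sense of Waldhausen \cite{Wald}:
\begin{equation}\label{eq:pres}
0\to\bigoplus_s\Ind A_s\to\Ind A\to\HH\to0,
\end{equation}
where the first map is $g\otimes y\mapsto g\otimes y-gs^{-1}\otimes sy$. To see that it is injective, place $g\otimes A_s$ on the edge $\{g,gs^{-1}\}$ of the Cayley tree. The image of a nonzero element is then nonzero at any leaf of its support. In the cokernel, $1\otimes gy_i=g\otimes y_i$ for $g$ of length at most $j$, by induction on the length. So the elements $1\otimes y_i$ generate the cokernel and satisfy the relations of $\HH$. This proves exactness.

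Accept if all of the following hold for some listed homomorphism.
\begin{itemize}
\item[(a)] The homology of $C_*(Z;\A)$ vanishes outside degree $4$.
\item[(b)] $V$ acts trivially on $A$, and the annihilator of $A$ in $O$ is generated by a product of distinct translates $gp_v$.
\item[(c)] $\deg A-\sum_s\deg A_s=1$, where $\deg$ is the sum over $g\in F$ of the lengths of the localizations at $(gp_v)$.
\end{itemize}
Condition (b) is decided by testing whether the annihilator is principal, factoring its generator, and reading off the candidate $g$ from each factor. Given (b), the lengths in (c) are ranks over finitely many domains $O/gp_v$, so they are computable.

Suppose that $Z$ has type $(v,4)$. The automorphisms in Lemma~\ref{lem:iso} fix $z$ and preserve the isomorphism class of $\Ind(O/p_v)$. So for some listed map, (a) holds and $\HH\cong\bigoplus_gO/gp_v$ as an $R$-module. This gives (b). Localizing \eqref{eq:pres} at $(p_v)$ and comparing lengths gives (c).

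Conversely, suppose that (a)--(c) hold. Filter $A$ by modules $O/\mathfrak p$ with $\mathfrak p$ prime. Each $\mathfrak p$ contains a translate of $p_v$, so Lemma~\ref{lem:ell} gives $\ell[A]=\deg A\cdot\ell_0(u+v)$. The same formula holds for each $A_s$. By (a) and \eqref{eq:pres}, the class $\Ind([A]-\sum_s[A_s])$ is the Euler class of a finite free complex, hence a multiple of $\Ind[R]$. Lemma~\ref{lem:index} and (c) now give $\ell_0(u+v)=0$. By \eqref{eq:orbit}, $v\in N$.
\end{proof}

\section{Realization by H\"older functions}\label{sec:density}

From now on, $c$ denotes constants that do not depend on $v$. The result of this section is as follows.

\begin{proposition}\label{prop:holder}
There are $\alpha\in(0,1)$ and a closed connected submanifold $Y\subset\R^d$ of reach at least $10$, with $\pi_1Y=G$ and with $z$ acting trivially on $H_*(\widetilde Y)$, such that the following holds. For each $v\in N$ there is a smooth $f:\R^d\to[0,2]$ such that
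\begin{itemize}
\item[(i)] $f=2$ outside $Y^1$, and $|f(x)-f(x')|\le c|v|\,|x-x'|^\alpha$;
\item[(ii)] $f$ has no critical value in $(0,1]$;
\item[(iii)] for $0<s\le1$, the nearest-point map $\{f<s\}\to Y$ induces an isomorphism of fundamental groups, under which $\{f<s\}$ has type $(v,3)$.
\end{itemize}
\end{proposition}

When $v\in N$, a certain manifold $W_v$ fibers over the circle, but we have no control over the fibration. We gain control by pulling it back many times under a self-covering that does not depend on $v$.

\subparagraph*{The base manifolds.}
Take a connected sum of copies of $S^1\times S^2$ with fundamental group $F$. Over it, form the bundle whose fiber is the torus $\mathbb T=(\Lambda\otimes\R)/\Lambda$ and whose monodromy is the action of $F$. Let $Y$ be the product of this bundle with $\R P^2\times\R P^2$. Then $\pi_1Y=G$. The element $z$ is the class of a circle factor of $Y$, so it acts trivially on $H_*(\widetilde Y)$.

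Restricting the bundle to an open solid torus inside a ball of the base gives an open subset
\[
B=\R P^2\times\R P^2\times\mathbb T\times S^1\times\R^2\subset Y,
\qquad G_0:=\pi_1B=V\times\Lambda\times\langle w\rangle .
\]
Let $j_v:B\to Y$ be the shear $(x,\theta)\mapsto(x+\theta v,\theta)$ of $\mathbb T\times S^1$, followed by the inclusion. On fundamental groups it fixes $V\times\Lambda$ and sends $w$ to $v$. On each fixed compact set it is $c|v|$-bi-Lipschitz.

Call a set, function or map over $B$ \emph{standard} if it is a product in the $B$-direction outside a compact subset of $B$. A standard object can be \emph{transplanted} to $Y$: carry it over by $j_v$ and extend it as a product. We fix a disk in $\R^2$ so large that all standard objects below are products outside the part $B_1$ of $B$ lying over it. The set $j_v(B_1)$ does not depend on $v$.

\subparagraph*{A projective module.}
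Let $M=\Z[\Lambda\times\langle w\rangle]/(1+2u+2w+4x_1+4x_2)$. As in Section~\ref{sec:algebra}, the kernel of $\Z G_0\to M$ is projective. Adding a complement of this kernel to both terms gives an exact sequence
\begin{equation}\label{eq:res}
0\to(\Z G_0)^b\to P\to M\to0,
\end{equation}
where $P$ is the image of an idempotent $r\times r$ matrix $e$ over $\Z G_0$. The element $w-v$ is a non-zero-divisor on $\Z G_0$ and on the domain $M$. So \eqref{eq:res} remains exact under the change of rings $\Z G_0\to\Z G$ given by $j_v$, and it becomes a resolution of the module induced from $M(p_v)$. By Lemma~\ref{lem:vanish}, $P_v=\Z G\otimes P$ is stably free when $v\in N$.

\subparagraph*{A self-covering manifold.}
Let $t$ generate the fundamental group of a new circle $\R/\Z$. Wedge $r$ three-spheres onto $B\times\R/\Z$, and attach $r$ four-cells along the combinations of these spheres given by the invertible matrix $te+1-e$. Call the result $T$. The attaching maps become null-homotopic when the spheres are collapsed. So by general position $T$ embeds in $B\times\R/\Z\times\R^{10}$, extending the zero section.

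Let $W$ be a standard smooth regular neighborhood of $T$. It consists of a thin tube around the zero section and an $h$-cobordism on the boundary of the tube. The $h$-cobordism has handles of indices $3$ and $4$, with incidence matrix $te+1-e$. Fix a standard \emph{collar function} $\gamma:W\to[0,3]$. By this we mean a smooth function of the coordinate of a collar of $\partial W$ that equals $3$ on $\partial W$, vanishes off the collar, and has nonzero derivative wherever it is positive.

\begin{lemma}\label{lem:cover}
There is a standard smooth threefold covering $\varphi:W\to W$ with $\gamma\circ\varphi=\gamma$. On the thin tube and outside $B_1$, it multiplies the $\R/\Z$-coordinate by $3$ and fixes the other coordinates.
\end{lemma}

\begin{proof}
The torsion of our $h$-cobordism is the class of multiplication by $t$ on $P[t^{\pm1}]$. The torsion of its threefold cyclic cover is the class of the same automorphism over $\Z G_0[t^{\pm3}]$. There it is a cyclic permutation of three copies of $P[t^{\pm3}]$, followed by multiplication by $t^3$ on one copy. A $3$-cycle is a commutator and contributes nothing. After rescaling the circle, the cover thus has the same torsion as the original, and the two are diffeomorphic relative to the tube and the product part. By uniqueness of collars, the diffeomorphism can be made to preserve $\gamma$. Compose it with the covering projection.
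\end{proof}

Transplant $W$, $\gamma$ and $\varphi$ to obtain a compact manifold $W_v\subset Y\times\R/\Z\times\R^{10}$. Let $\overline W_v\subset Y\times\R\times\R^{10}$ be its infinite cyclic cover, and let $\xi$ be the $\R$-coordinate.

\begin{lemma}\label{lem:fiber}
There is an $\alpha\in(0,1)$ such that for each $v\in N$ there are a smooth function $h$ and a periodic vector field $\mathbf n$ on $\overline W_v$ with
\[
dh(\mathbf n)=1,\qquad d\gamma(\mathbf n)=0,\qquad |h-\xi|\le c,\qquad \|h-\xi\|_{C^\alpha}\le c|v|.
\]
\end{lemma}

\begin{proof}
The complement of the thin tube in $W_v$ is an $h$-cobordism whose torsion is multiplication by $t$ on $P_v[t^{\pm1}]$. Since $P_v$ is stably free, this is the class of a power of $t$, which vanishes in $\mathrm{Wh}(G\times\Z)$. Hence $W_v\cong Y\times\R/\Z\times\DD^{10}$, by a diffeomorphism that respects the coordinates on the thin tube and makes $\gamma$ a function of the radius. Lift the circle coordinate of this product to $h_0:\overline W_v\to\R$.

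Lift $\varphi$ so that it triples $\xi$ on the tube, and set $h=3^{-J}h_0\circ\varphi^J$. Pulling back the circle direction of the product by $\varphi^J$ and rescaling gives $\mathbf n$. The functions $a=\frac13\,\xi\circ\varphi-\xi$ and $h_0-\xi$ are periodic, and
\[
h-\xi=\sum_{j<J}3^{-j}\,a\circ\varphi^j\;+\;3^{-J}(h_0-\xi)\circ\varphi^J .
\]
Let $\lambda\ge3$ bound the differential of $\varphi$ on $W$, and choose $\alpha$ with $\lambda^\alpha=2$. A bounded function with Lipschitz constant $O(\lambda^j)$ has $C^\alpha$-norm $O(2^j)$.

The sum is transplanted from a function on $W$ that vanishes outside $B_1$ and does not depend on $v$. That function has $C^\alpha$-norm at most $c\sum_j(2/3)^j$, and transplanting costs a factor $c|v|$. The last term has $C^\alpha$-norm at most $C_v(2/3)^J$, where $C_v$ depends on $v$ but not on $J$. Choose $J$ so large that this is at most $1$.
\end{proof}

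\begin{proof}[Proof of Proposition~\ref{prop:holder}]
In the infinite cyclic cover of $T$, the lifted cells have levels $j\in\Z$. We choose the attaching maps so that four-cells of level $j$ are attached within $B\times[j,j+1]$ and the spheres of levels $j$ and $j+1$. Let $T^+$ consist of $B\times[0,\infty)$ and the cells of nonnegative level. Relative to $B\times[0,\infty)$, the chain complex of its universal cover is
\[
te+1-e:\ \Z G_0[t]^r\to\Z G_0[t]^r .
\]
This map is injective with cokernel $P$. By the Hurewicz theorem, $P$ is the kernel of the map $\pi_3T^+\to\pi_3B$ induced by projection. Attach $b$ further four-cells as prescribed by \eqref{eq:res}, and embed them in $B\times\R\times\R^{10}$ by general position. The relative chain complex of the resulting space $L$ is homotopy equivalent to $(\Z G_0)^b\to P$, in degrees $4$ and $3$.

Take a standard regular neighborhood $Q$ of $L$, with a collar function $\gamma$, such that both agree with those of the cyclic cover of $W$ on a half-space $\xi\ge c_0$. None of these choices involves $v$. The transplant $Q_v$ is homotopy equivalent to $Y$ with the cells of $L$ attached through $j_v$. Inverting $1-z$ kills $H_*(\widetilde Y)$, so $Q_v$ has type $(v,3)$, with the fundamental groups identified by projection to $Y$.

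By Lemma~\ref{lem:fiber}, there is a $c_1$ independent of $v$ such that $h\ge c_1$ implies $\xi\ge c_0+1$. Choose two smooth nondecreasing functions $\eta$ and $\omega$:
\begin{itemize}
\item $\eta=0$ on $(-\infty,c_1]$, $\eta'>0$ on $(c_1,c_1+1)$, and $\eta=2$ on $[c_1+1,\infty)$;
\item $\omega(s)=s$ for $s\le5/4$, and $\omega=2$ on $[2,\infty)$.
\end{itemize}
Define
\[
f_0=\omega(\gamma+\eta\circ h)\ \text{ on }Q_v,\qquad f_0=2\ \text{ on the rest of }Y\times\R^{11},
\]
where $\eta\circ h$ is read as $0$ on $\xi\le c_0+1$. This function is smooth, equals $2$ outside a compact set independent of $v$, and has $C^\alpha$-norm at most $c|v|$.

Consider a point with $0<f_0\le1$. If $\eta\circ h>0$ there, then $df_0(\mathbf n)=\eta'(h)>0$. Otherwise $df_0=d\gamma\ne0$. So $f_0$ has no critical value in $(0,1]$. For $0<s\le1$, flow backwards along $\mathbf n$ from the region $h\ge c_1$ to the level $h=c_1$. This deformation retracts both $\{f_0<s\}$ and $\{\gamma<s\}$ onto $\{\gamma<s,\ \eta\circ h=0\}$. Hence the inclusion $\{f_0<s\}\subset Q_v$ is a homotopy equivalence.

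Finally, embed $Y$ in some $\R^{d-11}$ with reach at least $10$ and nearest-point map $\pi$. Rescale $\R^{11}$ so that $f_0(\cdot,y)=2$ for $|y|\ge1/2$. Put $f(x,y)=\omega\bigl(f_0(\pi x,y)+8d_Y(x)^2\bigr)$ where $d_Y(x)<1$, and $f=2$ elsewhere. Where $f\le 1$ it increases strictly with $d_Y(x)$ along the fibers of $\pi$, so (i)--(iii) follow from the properties of $f_0$.
\end{proof}

\section{Realization by distance functions}\label{sec:distance}

A distance function is semiconcave, so a H\"older bound is not enough. We gain two derivatives by adding variables and crumpling $\R^d$ in the manner of Whitney's arc. The proof of the next lemma is in Appendix~\ref{app:whitney}.

\begin{lemma}\label{lem:whitney}
Given $d$ and $\alpha$, there are $k$ and $c$ such that for each $\delta\in(0,1)$ there is a diffeomorphism $\Psi$ of $\{(x,y)\in\R^d\times\R^k\}$ with the following properties. It is the identity where $|y|\ge1$, and it moves points by at most $1$. At the point $\Psi^{-1}(x,y)$, its first and second derivatives are at most $c(|y|+\delta)^{1-\alpha/2}$.
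\end{lemma}

\begin{lemma}\label{lem:C2}
For each $v\in N$ there is a smooth $\hat f:\R^{d+k}\to[0,\infty)$ whose first and second derivatives are at most $c|v|$, such that $\{\hat f\le1\}\subset Y^3$ and $\hat f$ satisfies (ii) and (iii) of Proposition~\ref{prop:holder}.
\end{lemma}

\begin{proof}
Let $f_s=e^{s\Delta}f$ be the heat flow of $f$. For $1\le i\le4$, the $i$th derivatives of $f_s$ are bounded by those of $f$. They are also at most $c|v|s^{(\alpha-i)/2}$, by the H\"older estimate and because derivatives of the heat kernel have mean zero. So if $\delta\le1/2$ is small enough in terms of $f$, they are at most $c|v|(\sqrt s+\delta)^{\alpha-i}$. Put
\[
E(x,y)=f_{|y|^2}(x)+c_2|v|\bigl((|y|^2+\delta^2)^{\alpha/2}-\delta^\alpha\bigr).
\]
Then $|\nabla^iE|\le c|v|(|y|+\delta)^{\alpha-i}$ for $i=1,2$, and
\[
y\cdot\nabla_yE=|y|^2\Bigl(2\Delta f_{|y|^2}(x)+c_2|v|\alpha\,(|y|^2+\delta^2)^{\alpha/2-1}\Bigr).
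\]
For a large constant $c_2$, this is positive when $y\ne0$, and $E>1$ when $|y|\ge1$. Thus $E$ has the same critical values as $f$, each set $\{E<s\}$ deformation retracts to $\{f<s\}\times\{0\}$, and $\{E\le1\}\subset Y^2$.

Let $\hat f=E\circ\Psi$. At $\Psi^{-1}(x,y)$ with $|y|\le1$, write $\varrho=|y|+\delta\le2$. The chain rule gives
\[
|\nabla\hat f|\le c|v|\varrho^{\alpha/2},\qquad
|\nabla^2\hat f|\le c|v|\bigl(\varrho^{\alpha-2}\varrho^{2-\alpha}+\varrho^{\alpha-1}\varrho^{1-\alpha/2}\bigr)\le c|v|.
\]
Where $|y|>1$ we have $\hat f=E$, and the bounds are immediate. Since $\Psi$ moves points by at most $1$, we get $\{\hat f\le1\}\subset Y^3$. For the same reason, $\Psi$ commutes up to homotopy with projection to $Y$ on this set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
Let $D=d+k+1$ and $\kappa=1/(c_3|v|)$, with $c_3$ a large constant. Consider the two sheets
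\[
X_\pm=\Bigl\{\Bigl(x,\pm\sqrt{1+\kappa\hat f(x)}\Bigr): x\in Y^4\Bigr\}\subset\R^{d+k}\times\R,
\qquad X_0=X_+\cup X_- ,
\]
and put $r(s)=\sqrt{1+\kappa s}$. The set $Y^4$ has reach at least $6$. By Lemma~\ref{lem:C2}, we can choose $c_3$ so that each sheet has reach greater than $2$ and $|x|^2+\kappa\hat f(x)$ is uniformly convex.

\emph{There is no critical value in $(1,r(1)]$.} A critical point at such a distance has one nearest point on each sheet and is their midpoint. Being equidistant from the sheets, it has last coordinate zero. By symmetry it is $(x,0)$, and its nearest points lie over $x$. Its distance to $X_0$ is $r(\hat f(x))$, so $0<\hat f(x)\le1$ and $x$ is interior to $Y^4$. The function $x'\mapsto|x'-x|^2+\kappa\hat f(x')$ is minimized at $x$. Hence $\nabla\hat f(x)=0$, contradicting Lemma~\ref{lem:C2}.

\emph{The offsets have type $(v,4)$.} Fix $0<s<1$ and let $U_\pm=\{d_{X_\pm}<r(s)\}$. Each of these open sets deformation retracts to its sheet, so its projection to $Y$ is a homotopy equivalence. Moving a point vertically towards the middle hyperplane decreases its distance to the farther sheet. Thus $U_+\cap U_-$ deformation retracts to its slice
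\[
U_0=\{x:\ |x'-x|^2+\kappa\hat f(x')<\kappa s\ \text{ for some }x'\}.
\]
The minimizing $x'$ is unique, depends continuously on $x$, and lies in $\{\hat f<s\}$. The segment from $x$ to $x'$ stays in $U_0$. If $\hat f(x)<s$, convexity of the minimized function shows that the segment stays in $\{\hat f<s\}$. So the inclusion $\{\hat f<s\}\subset U_0$ is a homotopy equivalence.

It follows that $U_+\cup U_-$ is the homotopy pushout of the two projections
\[
Y\leftarrow\{\hat f<s\}\to Y .
\]
By van Kampen's theorem its fundamental group is $G$. Inverting $1-z$ kills $H_*(\widetilde Y)$, so the Mayer--Vietoris sequence of the universal cover shows that it has type $(v,4)$. It is homotopy equivalent to a finite complex, because $\{\hat f<s\}$ is the interior of a compact smooth manifold.

Let $X_v=X_0^{r(1/2)}$. Outside $X_v$ we have $d_{X_v}=d_{X_0}-r(1/2)$, and the directions to the nearest points are the same for both sets. The two functions therefore have the same critical points there, and
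\[
\wfs(X_v)\ge r(1)-r(1/2)\ge\kappa/6 .
\]
By the isotopy lemma for $d_{X_0}$, the set $X_v$ is a deformation retract of its offsets of radius less than $\wfs(X_v)$, and of $U_+\cup U_-$ for $s=3/4$. So it is a shape of type $(v,4)$. All the $X_v$ lie in one ball, which we rescale to the unit ball.
\end{proof}

\appendix
\section{Missing proofs}

\subsection{Proof of Lemma \ref{lem:linear}}\label{app:linear}

It suffices to treat $j$ larger than the length of every word in the matrix of $\partial$. Put $J_n=\{x\in\A^a(n):\partial x\in\A^b(j)\}$, a computable $R$-module. We claim that
\begin{equation}\label{eq:branch}
J_{n+1}\subset\A^a(0)+\sum_ssJ_n,
\end{equation}
where $s$ runs over the generators of $F$ and their inverses.

Write $x\in J_{n+1}$ as $x_0+\sum_ssx_s$, where $x_0\in\A^a(0)$ and $sx_s$ is the part supported on words beginning with $s$. At a word of length at least $j$, only the part with the same first letter contributes to $\partial x$. So $\partial(sx_s)$ is supported on words of length less than $j$ and on words of length $j$ that begin with $s$. Hence $x_s\in J_n$, which proves \eqref{eq:branch}.

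The modules $\partial J_n$ increase inside the noetherian module $\A^b(j)$. Compute them until $\partial J_{m+1}=\partial J_m$. Let $\mathcal K$ be the $\A$-span of $J_{m+1}\cap\ker\partial$, so that $J_{m+1}\subset J_m+\mathcal K$. If $J_n\subset J_m+\mathcal K$, then \eqref{eq:branch} gives $J_{n+1}\subset\A^a(m+1)+\mathcal K$. Since $\partial\mathcal K=0$, this implies $J_{n+1}\subset J_{m+1}+\mathcal K\subset J_m+\mathcal K$. By induction every $J_n$ lies in $J_m+\mathcal K$. Therefore $\operatorname{im}\partial\cap\A^b(j)=\partial J_m$ and $\ker\partial=\mathcal K$. The proof over $\Z F$ is identical.

\subsection{Proof of Lemma \ref{lem:iso}}\label{app:iso}

The three summands of $\Lambda\otimes\Q$ are absolutely irreducible. For the first two this is clear. On the third, $N\times N$ acts by left and right multiplication, and $N$ spans $M_2(\Q)$ because it is a nonabelian free group. The dimensions $1,2,4$ are distinct, so the $F$-endomorphisms of $\Lambda$ are the triples of integer scalars.

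We describe the algorithm assuming that an isomorphism $\iota:\Gamma\to G$ exists. Each step is a finite computation on any input. If a step does not find the structure described, the algorithm discards the candidate at hand.

\emph{Step 1: the abelian kernel.} Razborov \cite{Razborov} gave an algorithm for the rank of a coefficient-free system of equations in a free group, that is, for the largest rank of a free quotient of a finitely presented group. Use it to decide whether $\Gamma$ maps onto $F$, and if so find such a map by search. A nonabelian free group has no nontrivial abelian normal subgroup, and $F$ is Hopfian. So the kernel is $A=\iota^{-1}(V\times\Lambda)$.

The group $A$ is the first homology of the corresponding cover of the presentation complex. Lemma~\ref{lem:linear} presents it as a $\Z F$-module, with explicit cycles as generators. Let $A_j$ be the subgroup spanned by their translates under words of length at most $j$. For each prime $l$, the space $A/lA$ has dimension at most $9$, and the images of the $A_j$ in it increase strictly until they fill it. Thus $A_9+lA=A$ for all $l$, and $A_9=A$. Using Lemma~\ref{lem:linear}, check that $A_{10}=A_9$, and compute this abelian group with its $\Gamma$-action.

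\emph{Step 2: the map to $F$.} The endomorphism algebra $\Q^3$ of $A\otimes\Q$ is computable by linear algebra, and its idempotents give the two-dimensional summand. Choose a basis of the intersection of this summand with $A/\mathrm{torsion}$. The action on it is a map $\Gamma\to GL_2(\Z)$ that is conjugate in $GL_2(\Z)$ to $\iota$ followed by the projection $G\to F$. Conjugate it by each of finitely many coset representatives of $F$, and keep the results with image in $F$. After we change $\iota$ by an inner automorphism, one of them, say $\lambda$, equals $\iota$ followed by the projection.

\emph{Step 3: the lift to $G$.} The lifts of $\lambda$ to $G$ are the crossed homomorphisms $\Gamma\to V\times\Lambda$. They form a computable finitely generated abelian group, and restriction to $A$ is a computable linear map on it. The equivariant maps from $A$ to each summand of $\Lambda$ form an infinite cyclic group, and an isomorphism $A\to V\times\Lambda$ must use a generator of each. Together with the finitely many maps $A\to V$, this gives a finite list of candidates for $\iota|_A$.

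For each candidate that is the restriction of a lift, output one such lift. One of the outputs agrees with $\iota$ both on $A$ and modulo $A$. It is therefore an isomorphism, and it differs from $\iota$ by an automorphism fixing $V\times\Lambda$ pointwise.

\subsection{Proof of Lemma \ref{lem:whitney}}\label{app:whitney}

Fix an integer $n\ge6/\alpha$ and put $k=2nd$. Let $q$ be a large integer and let $m=q^n$.

\emph{One coil.} For $(x,y,y')\in\R\times\DD^{2n}$ with $y,y'\in\R^n$, put $\theta_n=x$ and $\theta_{i-1}=(\theta_i+y_i/3)/q$. Define
\[
\chi(x,y,y')=\Bigl(\theta_0,\ \bigl(\varepsilon(2+y_i')\,e^{2\pi\sqrt{-1}\,\theta_i}\bigr)_{i=1}^n\Bigr)\in\R\times\mathbb C^n,
\qquad\varepsilon=\frac1{4\sqrt{nd}} .
\]
The image point determines $\theta_0$, each $y_i'$, and each $\theta_i$ modulo $1$. Since $|\theta_i-q\theta_{i-1}|\le1/3$, it determines the $\theta_i$ themselves. So $\chi$ is an embedding. In polar coordinates its inverse is affine with coefficients $O(q)$, as $x=\theta_n$ and $y_i=3(q\theta_{i-1}-\theta_i)$. Hence the first and second derivatives of $\chi^{-1}$ are $O(q)$.

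Adding $m$ to $x$ translates the image by $(1,0)$. So $\zeta\mapsto\chi(m\zeta)$ is a periodic embedding of $\R\times\frac1m\DD^{2n}$ into the open tube of radius $1/\sqrt d$. Its core is a graph over $\R$, and hence is periodically isotopic to the axis. By uniqueness of tubular neighborhoods, the embedding is periodically isotopic, within the open tube, to the inclusion twisted by a loop in $O(2n)$. After reflecting one coordinate of $\DD^{2n}$ if necessary, the loop lies in $SO(2n)$. It becomes null-homotopic when we double the period.

Let $\Omega=\R^d\times\DD^k$. Take the product of $d$ copies of $\chi$, restrict it to $\Omega$, and call it $\chi$ again. Isotopy extension gives a periodic diffeomorphism $\Psi_1$ of $\R^{d+k}$, supported in $\Omega$ and of bounded displacement, such that $\Psi_1^{-1}(\zeta)=\chi(m\zeta)$ on $\Omega/m$. Thus $\Phi=m\Psi_1$ equals $\chi^{-1}$ on $\Phi^{-1}(\Omega)$.

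\emph{Iteration.} The map $\Psi_j(\zeta)=m^{1-j}\Psi_1(m^{j-1}\zeta)$ is supported in $\Omega/m^{j-1}$. Choose $J$ with $m^{-J}\le\delta$, and let
\[
\Psi=\Psi_J\circ\dots\circ\Psi_1=m^{-J}\Phi^J .
\]
Its displacement is bounded by a geometric series, uniformly in $J$.

Suppose that $\Psi(\zeta)=(x,y)\in\Omega$, and let $j\le J$ be maximal with $|y|\le m^{-j}$. Then $m^{-j}\le m(|y|+\delta)$. The points $\Phi(\zeta),\dots,\Phi^j(\zeta)$ lie in $\Omega$, because $\Psi_{i+1},\dots,\Psi_J$ preserve $\Omega/m^i$. By the chain rule, the first and second derivatives of $\Phi^j$ at $\zeta$ are at most $(c'q)^{2j}$, with $c'$ independent of $q$. For large $q$ this is at most $q^{3j}\le m^{j\alpha/2}$.

Near $\zeta$ we have $\Psi=m^{-j}\Psi_1\circ\Phi^j$ if $j<J$, and $\Psi=m^{-j}\Phi^j$ if $j=J$. In both cases the first and second derivatives of $\Psi$ at $\zeta$ are at most
\[
c\,m^{-j(1-\alpha/2)}\le c\,(|y|+\delta)^{1-\alpha/2}.
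\]
Outside $\Omega$ the map is the identity and the bound is trivial. Finally, conjugating by a fixed homothety reduces the displacement to at most $1$ and changes only the constant $c$.

\end{document}
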